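\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\MM}{\mathbb M}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K_\chi}
\newcommand{\RR}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathsf T}
\newcommand{\z}{\mathsf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

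\title{Arbitrary Force Laws and Large Flow-Induced Oscillations\\ of a Spring-Mounted Body in a Navier--Stokes Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a rigid body that translates under an undamped spring in a steady uniform stream of a Navier--Stokes liquid filling three-dimensional space. We prove that the shape of the body and the speed of the stream can be chosen so that the hydrodynamic force approximates any prescribed nonlinear functional of the past cross-stream displacement, up to a constant force, a linear drag and a positive factor. The approximation is uniform in time, in the amplitude of the motion, and in the mass of the body above a threshold. Two consequences follow, neither requiring a spectral assumption. First, there are a body and a stream such that, for any given spring and all large masses $M$, arbitrarily small displacements from equilibrium grow into oscillations at the natural frequency with amplitude proportional to $\sqrt M$. Second, any periodic path of any size and period is, up to a small error, the path of an asymptotically stable periodic motion of some spring-mounted body. More generally, every hyperbolic attractor occurs as an asymptotically stable regime of the coupled system, with the displacement of the body a prescribed function on it.
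\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An elastically supported structure in a steady wind or current may start to vibrate by itself. Engineers describe this through a \emph{force law}, a rule that gives the force exerted by the fluid in terms of the past motion of the structure. Such laws are measured or postulated, and then used to predict galloping and flutter \cite{Bl,PPL}. Two questions lie behind this practice. Which force laws, and which oscillations, are compatible with the equations of the fluid? Can the oscillations grow large enough to break the supports?

Galdi \cite{G} studied the basic three-dimensional model, a rigid body on an undamped linear spring in a uniform Navier--Stokes stream. He showed that the equilibrium is unique and stable at low Reynolds number. He also showed that small periodic motions bifurcate from it if the linearized operator has suitable spectral properties, whatever the ratio of their frequency to the natural one. This theory was developed further with Bonheure and Gazzola \cite{BGG1,BGG2}, and periodic responses to a periodic stream were constructed in \cite{BG}. In these works the spectral properties are assumed and the self-excited oscillations are small. Their stability is singled out in \cite{G,BGG2} as the main open question. The results are read there as evidence against destructive resonance, although a linear computation \cite[Remark 9.1]{G} suggests large amplitudes when the body is much denser than the liquid.

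In this article we answer the two questions above for the same model, at finite amplitude, when the shape of the body is at our disposal. All our bodies are smooth and diffeomorphic to a ball. The liquid adheres to them and is subject to no body force.

Our basic result (Theorem \ref{th:red}) says that \emph{every force law occurs}. Let $\F[\chi]$ be a vector-valued functional of the past cross-stream velocity $\dot\chi_2$, taken from a class that is dense among those with fading memory. Then there are a body and a stream for which the coupled problem reduces to Newton's equation for the body with the force $F_0+\mu_0(\F[\chi]-\dot\chi)$, where $F_0$ and $\mu_0>0$ are constants. The errors are as small as we please, together with their Lipschitz constants, for all times.

We draw two conclusions. The first (Theorem \ref{th:big}) is that \emph{destructive oscillations do occur}. For one fixed body in one fixed stream, any stiffness $\ell$ and all large masses $M$, an arbitrarily small displacement grows into an oscillation at the natural frequency with amplitude close to $\sqrt{M/\ell}$. The load on the spring thus exceeds any bound as the density ratio tends to zero. The second (Theorem \ref{th:main}) is that \emph{stable oscillations can have any form}. Every hyperbolic attractor is orbit equivalent to an asymptotically stable set of motions, on which the displacement of the body approximates any function chosen in advance. This gives stable periodic motions of any shape, amplitude and frequency, and also strange attractors in the sense of Ruelle and Takens \cite{RT}.

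The realization of prescribed dynamics in dissipative partial differential equations goes back to Pol\'a\v cik \cite{Po}. For fluids, the closest results are those of Vakulenko \cite{V1,V2}, who obtains all hyperbolic dynamics in two-dimensional convection with suitably designed data. Transverse homoclinic orbits for forced Navier--Stokes flows on tori are found in \cite{chaos}. In our problem only a shape and a few constants can be chosen. Moreover, the domain is unbounded, so that there is no spectral gap and the memory of the liquid fades only algebraically.

The mechanism is the following. The body is a sparse lattice whose length is proportional to the speed $V$. As $V\to\infty$, each cross-section of liquid passes through it in a time of order one, and evolves meanwhile by the two-dimensional Navier--Stokes equations with a force that we can choose. The front of the body records its own past displacement in a shear flow. The rear releases thin wakes into this shear and converts their deflection into a force.

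Several ingredients are borrowed. The lattice rests on Brinkman's law, proved by oscillating test functions \cite{CM,Al,HMS}. Treating the streamwise coordinate as time is the classical slender-body analogy, and delayed wake forces are a known cause of instability of cylinder arrays \cite{PPL}. The approximation of functionals with fading memory follows \cite{BC}, and its use to reproduce attractors is in the spirit of \cite{Ta,HHD}. We also use a state observer from control theory, corrugations as in \cite{N1}, and a version of Anosov's structural stability argument for functional perturbations, for which see also \cite{GLY}.

We stress what is not claimed. The bodies are intricate and very dense, the speed is large, and we give no useful numerical values. Nothing is asserted about a given simple shape such as a sphere, or about the stability of the branch of \cite{G} for a general body.

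The article is organized as follows. Section \ref{s:form} formulates the problem and Section \ref{s:sp} collects weighted estimates. Section \ref{s:hom} constructs the bodies, and Section \ref{s:cross} studies the limit problem and its force laws. Section \ref{s:red} proves the reduction theorem, which Section \ref{s:big} applies to large oscillations. Sections \ref{s:pers} and \ref{s:obs} contain the finite-dimensional tools for the theorem on attractors, proved in Section \ref{s:main}.

\section{Formulation of the Problem}\label{s:form}

We use units in which the density and the viscosity of the liquid equal $1$. A \emph{body} $\B\subset\R^3$ is a smoothly embedded closed ball, and $\Omega=\R^3\setminus\B$. The body has mass $M$ and translates, with displacement $\chi(t)$, under an external force $\mathsf G(t)$. The velocity of the liquid is $Ve_1+u$. In coordinates attached to $\B$ the equations of \cite{G} read
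\begin{equation}\label{NS}
\begin{gathered}
\partial_tu+(a+u)\cdot\nabla u=\Delta u-\nabla p,\quad \Div u=0\quad\text{in }\Omega,\qquad a:=Ve_1-\dot\chi,\\
u=-a\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ at infinity},\qquad
M\ddot\chi+\int_{\partial\Omega}\mathbb T(u,p)\,n=\mathsf G .
\end{gathered}
\end{equation}
Here $\mathbb T$ is the Cauchy stress and $n$ points out of $\Omega$. For a spring of stiffness $\ell$ we have
\begin{equation}\label{spring}
\mathsf G=-\ell\chi-F_0,\qquad \omega:=\sqrt{\ell/M}.
\end{equation}
The constant $F_0$ only fixes the origin of $\chi$, and $\omega$ is the natural frequency.

We extend $u$ to $\B$ by its boundary value $\hat u=-a$ and write $\bu=(u,\hat u)$. We shall always have $\mu:=M-|\B|\ge1$. Let $\mathcal H=L^2(\R^3)^3\times\R^3$, with scalar product $\langle\bu,\bphi\rangle=(u,\phi)+\mu\,\hat u\cdot\hat\phi$. Let $\mathcal V$ consist of the pairs with $\phi\in H^1_\sigma(\R^3)$ and $\phi=\hat\phi$ on $\B$, where $\sigma$ denotes solenoidal fields. The weak form of \eqref{NS} is
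\begin{equation}\label{weak}
\frac d{dt}\langle\bu,\bphi\rangle+(\nabla u,\nabla\phi)+((a+u)\cdot\nabla u,\phi)=\mathsf G\cdot\hat\phi
\end{equation}
for all compactly supported $\bphi\in\mathcal V$. A \emph{motion} on an interval $I$ is a solution $(u,\chi)$ of \eqref{weak} such that $\chi$ is locally Lipschitz, $u$ is solenoidal and equals $-a$ on $\B$, $u$ is weakly continuous in $L^4$, and $\nabla u\in L^\infty_{loc}(I;L^2)$. The following standard facts are verified in the Appendix.

\begin{lemma}\label{l:uniq}
Every motion with the force \eqref{spring} is a strong solution of \eqref{NS}, that is, $\partial_tu,D^2u,\nabla p\in L^2_{loc}(I;L^2(\Omega))$ and $\ddot\chi\in L^2_{loc}(I)$. Two such motions that agree at one instant agree on all of $I$.
\end{lemma}

A \emph{force law} with memory $T$ is a functional
\begin{equation}\label{law}
\F[\chi](t)=G\Big(\int_0^TK_1(\tau)\dot\chi_2(t-\tau)\,d\tau,\dots,\int_0^TK_J(\tau)\dot\chi_2(t-\tau)\,d\tau\Big),
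\end{equation}
where $J$, $G\in C^\infty(\R^J;\R^3)$ and $K_j\in L^1(0,T)$ are arbitrary. By the Stone--Weierstrass theorem, on paths with $|\dot\chi_2|\le R$ these approximate uniformly every functional of the past increments of $\chi_2$ that is continuous for locally uniform convergence.

We shall twice use the following consequence of Taylor's formula.
\begin{itemize}
\item[(T)] If maps between Banach spaces converge uniformly on a ball and have uniformly bounded second derivatives, then their first derivatives converge uniformly on smaller balls.
\end{itemize}

\section{Weighted Spaces and Estimates for the Oseen Operator}\label{s:sp}

Throughout, $s=7/8$, $x=(x_1,x')$, $\langle x\rangle=1+|x|$, and $\Div(v\otimes w)=\partial_i(v_iw)$. Fix $\zeta\in C_0^\infty(B_1)$ with $\int\zeta^2=1$, and define the local norms $[f]_r(x)=\|\zeta(\cdot-x)f\|_{H^r}$. We have $H^s\subset L^4$ and $H^s\cdot H^s\subset H^{1-s}$, whence
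\begin{equation}\label{prod}
[fg]_{1-s}(x)\le C\sup_{B_3(x)}[f]_s\ \sup_{B_3(x)}[g]_s .
\end{equation}
All our weights vary by bounded factors on balls of radius $3$.

Let $\chi:\R\to\R^3$ satisfy $|\dot\chi|\le R$, and let $V\ge2R+1$. We do not assume that $\chi$ is bounded. In this section constants may depend on $R$, but not on $V$ or $\chi$, and $0\le p\le5/4$. Put
\[
c(t,\tau)=\int_{t-\tau}^ta,\qquad d(x,t)=1+\inf_{\sigma\ge0}\big(\sqrt\sigma+|x-c(t,\sigma)|\big),\qquad W(x,t)=1+|t|+|x|/V .
\]
The curve $c(t,\cdot)$ is the axis of the wake. It is a graph over the $x_1$-axis with slope at most $1$, and $V/2\le\partial_\tau c_1\le3V/2$. Hence $\{d<r\}$ meets each plane $x_1=\mathrm{const}$ in a set of area at most $Cr^2$. Also $|x|/V\le Cd^2$ and $d\le\langle x\rangle\le VW$. It follows that $\{d<r\}$ has volume at most $CVr^4$, so that $1/d\in L^q$ for $q>4$. It also follows that $\int_{B_r}d^{-3/2}\le Cr^{3/2}$, and therefore
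\begin{equation}\label{pair}
\int\langle x\rangle^{-3}d^{-3/2}W^p\,dx\le C(1+|t|)^p .
\end{equation}
For $\phi\ge0$ define
\[
I_j\phi(x,t)=\int_0^\infty\!\!\int_{\R^3}\frac{1+\tau^{-31/32}}{(1+|z|+\sqrt\tau)^{j}}\,\phi(\tilde x,t-\tau)\,dz\,d\tau,\qquad \tilde x=x-z-c(t,\tau).
\]

\begin{lemma}\label{l:conv}
We have
\begin{equation}\label{K1}
I_{15/4}(d^{-3}W^p)+I_3(d^{-15/4}W^p)+I_3(\langle x\rangle^{-3}W^p)\le Cd^{-7/4}W^p .
\end{equation}
For $p=0$ the region $|z|+\sqrt\tau\ge N$ contributes at most $CN^{-7/4}$. Moreover,
\begin{equation}\label{K2}
\int(1+|z|+\sqrt\tau)^{-4}d(\tilde x,t-\tau)^{-3/2}\,dz\le C(1+\tau)^{-1/2}d(x,t)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $d,W$ for the values at $(x,t)$ and $\tilde d,\tilde W$ for those at $(\tilde x,t-\tau)$. Since $c(t,\tau)+c(t-\tau,\sigma)=c(t,\tau+\sigma)$, we have $d\le\tilde d+|z|+\sqrt\tau$. For dyadic $N,r\ge1$ consider the set of $(z,\tau)$ with $N\le1+|z|+\sqrt\tau<2N$ and $r\le\tilde d<2r$. Put $m=\max(N,r)$. On this set $d\le4m$, and there is $\sigma\in[0,4r^2]$ with
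\begin{equation}\label{tube}
|x-z-c(t,\tau+\sigma)|<2r .
\end{equation}
Thus $\tau+\sigma\le C(|x|+m)/V$, and $\tilde W\le C(W+m/V)\le CWm/d$.

The measure of the set for $(1+\tau^{-31/32})\,dz\,d\tau$ is at most $CN\min(N,r)^4$. This is clear if $N\le r$. If $r<N$, then \eqref{tube} confines $z$ to a tube of volume $CNr^2$, and for each $z$ it confines $\tau$ to an interval of length $Cr^2$. For $(j,\beta)=(15/4,3)$ or $(3,15/4)$, the sum of $N^{1-j}r^{-\beta}\min(N,r)^4$ over the pairs with a given $m$ is at most $Cm^{-7/4}$. Summing $m^{-7/4}(m/d)^p$ over $m\ge d/4$ bounds the first two terms of \eqref{K1}.

For the third term we decompose by $r\le\langle\tilde x\rangle<2r$ instead. Then \eqref{tube} holds with $\sigma=0$. Now $\tau$ lies in an interval of length $Cm$, and for each $\tau$ the point $z$ lies in a set of volume $C\min(N,r)^3$. Each of the $O(\log 2m)$ pairs contributes $Cm^{-2}$, and we conclude as before. The same sums give the tail bound.

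In \eqref{K2} the region $\tilde d\ge d/2$ is immediate. In the other region the kernel is at most $C(n_0+|z_1|)^{-4}$, with $n_0=d+\sqrt\tau$, and the integral of $\tilde d^{-3/2}$ in $z'$ is at most $Cd^{1/2}$. This gives $Cn_0^{-3}d^{1/2}$, which suffices.
\end{proof}

Let $P$ be the Leray projection in $\R^3$. The solution of $\partial_tv+a\cdot\nabla v-\Delta v=Pf$ on $\R^3\times\R$ is
\[
\K f(x,t)=\int_0^\infty\big(e^{\tau\Delta}Pf(t-\tau)\big)(x-c(t,\tau))\,d\tau .
\]
For $\kappa,L\ge1$ let $E(x)=\exp\big(\kappa\max(-L,\min(x_1/V,L))\big)$.

\begin{lemma}\label{l:os}
\textup{(i)} If $[f]_0\le(d^{-15/4}+\langle x\rangle^{-3})W^p$ and $[F]_0\le d^{-3}W^p$, then $[\K(f+\Div F)]_s\le Cd^{-7/4}W^p$.

\textup{(ii)} The same bound holds for the derivatives of $\K$ of any fixed order with respect to $\chi$, in directions $\eta$ with $|\eta|+|\dot\eta|\le1$. The factor $W^p$ in the hypothesis may instead be carried by one direction, with $|\eta|+|\dot\eta|\le(1+|t|)^p$.

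\textup{(iii)} For every $C_0$ there are $\kappa,L,V_0$ such that, if $V\ge V_0$ and $[F]_0\le C_0d^{-3}W^pE$, then $[\K\Div F]_s\le d^{-3/2}W^pE$.
\end{lemma}

\begin{proof}
The kernel $\Gamma$ of $e^{\tau\Delta}P$ satisfies $|\nabla^k\Gamma|\le C(|z|+\sqrt\tau)^{-3-k}$. For $\tau<1$ and the part of $f$ near $x$ we use instead the $L^2$--$H^s$ smoothing estimate. This gives
\begin{equation}\label{ker}
[\nabla^ke^{\tau\Delta}Pf]_s(x)\le C(1+\tau^{-(k+s)/2})\int(1+|z|+\sqrt\tau)^{-3-k}[f]_0(x-z)\,dz ,
\end{equation}
and (i) follows from \eqref{K1}. A derivative in $\chi$ inserts the operator $(\eta(t)-\eta(t-\tau))\cdot\nabla$. Its coefficient is $O(\min(\tau,1))$, or $O(\min(\tau,1)(W^p+\tilde W^p))$ for a growing direction. It therefore absorbs the additional factor $\tau^{-1/2}$, which proves (ii).

For $k=1$ the kernel in \eqref{ker} is at most $C\min(1,\tau^{1/32})\langle z\rangle^{-1/4}$ times the kernel of $I_{15/4}$. We use \eqref{K1} to bound the ratio of the two sides in (iii). The region $|z|>V/\kappa$ contributes at most $CC_0e^{2\kappa L}(\kappa/V)^{1/4}$. In the remaining region $\tilde x_1/V\le x_1/V+1/\kappa-\tau/2$. If $|x_1|/V\ge L-1$, we use $E(\tilde x)\le eE(x)$ and obtain the contribution $CC_0d^{-1/4}\le CC_0L^{-1/8}$. Otherwise $E(\tilde x)\le e^{1-\kappa\min(\tau/2,1)}E(x)$, and we obtain $CC_0\kappa^{-1/32}$. We choose $L$ and $\kappa$ large, and then $V_0$.
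\end{proof}

Part (iii) expresses that a fast stream carries disturbances out of the body before they can act back on it. It will replace any smallness assumption on the flow.

\section{Bodies with Prescribed Resistance}\label{s:hom}

The Stokes resistance matrix of a prolate spheroid with unit axis $\nu$ is $k_2I-(k_2-k_1)\nu\otimes\nu$, where $0<k_1<k_2$ \cite{HB}. For the six axes of an icosahedron the matrices $\nu\otimes\nu$ form a basis of the symmetric matrices, with sum $2I$. So the corresponding resistance matrices $\mathbb K_1,\dots,\mathbb K_6$ also form a basis, and their sum is a positive multiple of $I$. Hence there is $c_0>0$ such that every symmetric $\MM$ with $|\MM-mI|\le c_0m$ for some $m\ge0$ has nonnegative coordinates in this basis.

In this section $\MM(x)=\sum_jc_j(x)\mathbb K_j$ is a fixed smooth field of such matrices, compactly supported in an open ball $B_{R_0}$. Constants may depend on it.

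\begin{lemma}\label{l:hom}
There are bodies $\B_n\subset B_{R_0}$ with $|\B_n|\to0$ and the following property. For each $\psi$ in a dense subset of $H^1_\sigma$ there are $\psi_n\in H^1_\sigma$, vanishing on $\B_n$, such that $\psi_n\to\psi$ in $L^2$ and
\begin{equation}\label{osc}
(\nabla\psi_n,\nabla v_n)\to(\nabla\psi,\nabla v)+(\MM\psi,v-\hat v)
\end{equation}
whenever, along a subsequence, $v_n\rightharpoonup v$ in $H^1_\sigma$ and $v_n$ equals a constant $\hat v_n\to\hat v$ on $\B_n$.
\end{lemma}

\begin{proof}
Take a countable dense set of fields $\psi\in C^\infty_{0,\sigma}$. In each cube of a grid of mesh $1/n$ place six disjoint balls of radius $1/(20n)$. At the center $x_i$ of the $j$-th ball put the $j$-th spheroid, scaled by $a_i=c_j(x_i)n^{-3}$, and omit it if $a_i=0$.

The exterior Stokes flow that equals $\psi(x_i)$ on this particle has $k$-th derivatives $O(a_i|x-x_i|^{-1-k})$. Cut it off solenoidally in the outer half of the ball, and cut off its pressure too. The resulting pair $(w_i,\pi_i)$ satisfies $\Delta w_i-\nabla\pi_i=h_i$ outside the particle, where $h_i$ is supported in the ball and $|h_i|\le Ca_in^3\le C$. By the divergence theorem $\int h_i=a_i\mathbb K_j\psi(x_i)$. So $\sum h_i\rightharpoonup\MM\psi$ in $L^2$, while $\sum w_i\to0$ in $L^2$. Let $z_i$ be solenoidal, equal to $\psi-\psi(x_i)$ on the particle, supported within $Ca_i$ of $x_i$, and with $|\nabla z_i|\le C$. Then $\sum z_i\to0$ in $H^1$, and $\psi_n=\psi-\sum(w_i+z_i)$ vanishes on the particles. If $v_n=\hat v_n$ on the particles, then $(\nabla w_i,\nabla v_n)=-(h_i,v_n-\hat v_n)$. Rellich's theorem now gives \eqref{osc}.

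It remains to connect the particles. Fix $n$ and join them in a chain by disjoint smooth arcs, transversal at their ends. After an arbitrarily small change in $H^1$, the field $\psi_n$ is smooth and vanishes near the particles. Poincar\'e's lemma along the normal fibers of an arc gives $\psi_n=\curl\Psi$ near the arc, with $\Psi$ smooth and vanishing on the arc and near its ends. Let $\rho$ be the distance to the arc. Let $\zeta_\delta$ equal $1$ for $\rho<\delta^2$ and $0$ for $\rho>\delta$, with $|\nabla^k\zeta_\delta|\le C\rho^{-k}/|\log\delta|$ for $k=1,2$. Since $|\Psi|\le C\rho$, we have $\curl(\zeta_\delta\Psi)\to0$ in $H^1$ as $\delta\to0$. Subtracting these fields, we can make the first $n$ of our test fields vanish near the whole chain, at a cost less than $1/n$ in $H^1$. We let $\B_n$ be a sufficiently thin smooth regular neighborhood of the chain. It is diffeomorphic to a ball.
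\end{proof}

Let $\mathcal V_n$ be the space $\mathcal V$ for $\B_n$. Let $A_n$ be the self-adjoint operator of the form $\|\nabla u\|_2^2$ on $\mathcal V_n$, and $P_n$ the orthogonal projection of $\mathcal H$ onto the closure of $\mathcal V_n$. Define $A_\infty$ and $P_\infty$ in the same way from the Brinkman form $\|\nabla u\|_2^2+(\MM(u-\hat u),u-\hat u)$ on $H^1_\sigma\times\R^3$, and $A_0,P_0$ from this form with $\MM=0$. Put $\T_n(\tau)=e^{-\tau(1+A_n)}P_n$, $D_n=\T_n-\T_\infty$, and
\[
\|\be\|_\sharp=\mu|\hat e|+\sup_x\langle x\rangle^3[e]_s(x),\qquad \|\bff\|_\flat=|\hat f|+\int\langle x\rangle^{-3}[f]_{-s}(x)\,dx .
\]

\begin{proposition}\label{p:D}
The function $\be(\tau)=D_n(\tau)\bff$ satisfies, uniformly in $\mu\ge1$,
\[
\|\be(\tau)\|_\sharp\le\delta_n(\tau)\|\bff\|_\flat,\qquad \|e(\tau)\|_{H^1}\le C\tau^{-15/16}e^{-c\tau}\|\bff\|_\flat ,
\]
where $\delta_n(\tau)\le C\tau^{-15/16}e^{-c\tau}$ and $\delta_n(\tau)\to0$ as $n\to\infty$ for each $\tau>0$. These bounds include $n=0$. For fixed $n,\mu$ and $\bff\in\mathcal V_n$ we also have $\|\be(\tau)\|_\sharp+\|e(\tau)\|_{H^1}\le Ce^{-c\tau}\|f\|_{H^1}$.
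\end{proposition}

\begin{proof}
We argue with $f\in L^2$ and extend by density.

\emph{Step 1: the far field.} Outside $B_{R_0}$ the field $\curl e$ solves $(\partial_\tau+1-\Delta)\curl e=0$ with zero initial value. Multiply it by a cut-off that vanishes in $B_{R_0+1}$ and equals $1$ outside $B_{R_0+2}$, and apply Duhamel's formula. This shows that, for $|x|\ge R_0+3$, $\curl e$ and its derivatives are bounded by $Ce^{-c|x|}\int_0^\tau e^{(\sigma-\tau)/2}\|e(\sigma)\|_2\,d\sigma$. Being solenoidal and rapidly decaying, $\curl e$ has integral zero. The Biot--Savart law therefore yields
\begin{equation}\label{far}
\sup_x\langle x\rangle^3[e(\tau)]_s\le C\|e(\tau)\|_{H^s}+C\int_0^\tau e^{(\sigma-\tau)/2}\|e(\sigma)\|_2\,d\sigma .
\end{equation}
This proves the last assertion, since both semigroups decay exponentially on their form domains.

\emph{Step 2: convergence.} Let $D_n'(\tau)$ be the self-adjoint operator $f\mapsto e(\tau)$ on $L^2$ obtained for $\hat f=0$. The spectral theorem, duality and interpolation give
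\begin{equation}\label{sm}
\|D_n'(\tau)\|_{H^{-r}\to H^{r'}}\le C\tau^{-(r+r')/2}e^{-\tau/2},\qquad 0\le r,r'\le1 .
\end{equation}
To obtain uniformity in $\mu$, let $\mu=\mu_n$ with $\mu_n^{-1/2}\to\beta\in[0,1]$. In the variable $\check u=\mu_n^{1/2}\hat u$ the space $\mathcal H$ is independent of $n$. For $k\in\R^3$ let $\Phi_k\in C^\infty_{0,\sigma}$ be linear in $k$ and equal to $k$ in $B_{R_0}$. Test the resolvent equations with $(\psi_n,0)$ and $\mu_n^{-1/2}(\Phi_k,k)$. By \eqref{osc}, for each $\lambda>0$ the operator $(\lambda+A_n)^{-1}P_n$ converges weakly to the resolvent of the form $\|\nabla u\|_2^2+(\MM(u-\beta\check u),u-\beta\check u)$. So does $(\lambda+A_\infty)^{-1}P_\infty$. By the resolvent identity, weak convergence for all $\lambda>0$ implies strong convergence. Since $\T_n(\tau)$ is a continuous function of the resolvent, $D'_n(\tau)\to0$ strongly.

If $\|f_n\|_2\le1$, then $D_n'(\tau)f_n\rightharpoonup0$ by self-adjointness. This sequence is precompact in $L^2$ by \eqref{far} and \eqref{sm}. So $D_n'(\tau)\to0$ in norm on $L^2$, and by interpolation with \eqref{sm} also from $H^{-s}$ to $H^s$.

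\emph{Step 3: weights.} Let $\delta_n$ denote various functions with the properties in the statement. By Step 2 the left side of \eqref{far} is at most $\delta_n(\tau)\|f\|_{H^{-s}}$, and at most $C\tau^{-15/16}e^{-c\tau}\|f\|_{H^{-1}}$. Since $|(f,g)|\le\int[f]_{-s}[g]_s$, duality gives the $H^1$ bound and $\|e(\tau)\|_{H^s}\le\delta_n(\tau)\|\bff\|_\flat$. A second use of \eqref{far} gives the weighted bound for $e$.

\emph{Step 4: the components in $\R^3$.} The pair $\boldsymbol\Phi=(\Phi_k,k)$ satisfies $A_n\boldsymbol\Phi=P_n(-\Delta\Phi_k,0)$ for all $n\le\infty$. Therefore
\begin{gather*}
D_n(\tau)(0,k)=-D_n(\tau)(\Phi_k,0)+\int_0^\tau e^{\sigma-\tau}D_n(\sigma)(\Delta\Phi_k,0)\,d\sigma,\\
\mu\,\hat e(\tau)\cdot k=-(e(\tau),\Phi_k)+\int_0^\tau e^{\sigma-\tau}(e(\sigma),\Delta\Phi_k)\,d\sigma .
\end{gather*}
These identities reduce the remaining bounds to those of Step 3.
\end{proof}

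\section{The Cross-Flow Problem and its Force Laws}\label{s:cross}

Let $X\in\R$ and $y=(y_2,y_3)$. In this section $\nabla$ and $\Delta$ act on $y$. A \emph{profile} is a field $b=(m,b')\in C_0^\infty((0,\infty)\times\R^2;\R\times\R^2)$ with $|b'|\le c_0m$. We associate with it the matrix field
\[
B=\begin{pmatrix}m&b'^{\top}\\ b'&mI\end{pmatrix},\qquad Be_1=b,\qquad |B-mI|\le c_0m .
\]
For a Lipschitz path $\gamma(X)$ in $\R^2$ let $\mathsf u=(\Theta,U)$ solve
\begin{equation}\label{cross}
\partial_X\mathsf u+(U-\dot\gamma)\cdot\nabla\mathsf u-\Delta\mathsf u+(0,\nabla\Pi)=-b,\qquad \Div U=0,\qquad \mathsf u=0\ \text{ for }X\le0 .
\end{equation}
This is the two-dimensional Navier--Stokes system for $U$, with a passive scalar $\Theta$. It has a unique global solution with values in every $H^k$. In the variable $y+\gamma(X)-\gamma(0)$ the term with $\dot\gamma$ disappears and the force is translated. Hence, on bounded intervals of $X$, the solution depends smoothly on $\gamma\in C^0$, with derivatives bounded uniformly for $|\dot\gamma|\le R$.

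Given $\chi=(\chi_1,\chi')$, let $\bar u(X,y,t)$ be the value at $(X,y)$ of the solution for $\gamma=\chi'(t-X+\cdot)$. For $X$ bounded above, $\bar u$ is bounded and Lipschitz, uniformly for $|\dot\chi|\le R$. We define
\[
\F_b[\chi](t)=\iint B(X,y)\,\bar u(X,y,t)\,dX\,dy .
\]

\begin{lemma}\label{l:dec}
If $|\dot\chi|\le R$ and $X\ge0$, then $|\bar u(X,y,t)|\le C\big(1+\sqrt X+|y+\chi'(t)-\chi'(t-X)|\big)^{-7/4}$, with $C=C(b,R)$.
\end{lemma}

\begin{proof}
We use the translated variable, again called $y$, and put $\varrho=(1+X)^{1/2}$. Both $\Theta$ and $\Upsilon=\curl U$ solve advection-diffusion equations with solenoidal drift $U$. Their sources are uniformly bounded and supported in a fixed compact set, on which $X<T_1$. The $L^1$ estimate and Nash's smoothing estimate \cite{N2} do not depend on the drift. They give $\|\Upsilon\|_1\le C$ and $\|\Theta\|_\infty+\|\Upsilon\|_\infty\le C\varrho^{-2}$, whence $\|U\|_\infty\le C/\varrho$. For $|k|\le1$ the function
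\[
C\min(X,T_1)\exp\Big(k\cdot y+|k|^2X+|k|\int_0^X\|U\|_\infty\Big)
\]
is a supersolution. Taking $|k|=1/\varrho$ we obtain $|\Theta|+|\Upsilon|\le Ce^{-|y|/\varrho}$.

Since $\int\Upsilon=0$, the Fourier transform of $U(T_1)$ is bounded, so the heat flow of $U(T_1)$ is $O(1/\varrho)$ in $L^2$. By Wiegner's theorem \cite{W} the Navier--Stokes flow has the same decay, $\|U\|_2\le C/\varrho$. The constant given by its proof depends only on the bound for the heat flow. The energy equality and the monotonicity of $\|\Upsilon\|_2$ then give $\|\Upsilon\|_2\le C\varrho^{-2}$, and Nash's estimate gives $\|\Upsilon\|_\infty\le C\varrho^{-3}$. Taking geometric means, we find
\[
|\Theta|+\varrho|\Upsilon|\le C\varrho^{-7/4}e^{-|y|/(12\varrho)} .
\]
The Biot--Savart law and $\int\Upsilon=0$ finally yield $|U|\le C\varrho^{-7/4}(1+|y|/\varrho)^{-2}$.
\end{proof}

\begin{proposition}\label{p:dense}
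Let $\F$ be a force law with memory $T$, and let $R,\eps>0$. There are a profile $b$ supported in $X<T+1$, a number $\mu_0\ge1$ and a vector $f_0$ with the following properties. We have $|\mu_0^{-1}\iint B-I|\le\eps$. For $|\dot\chi|\le R$, the functional $\mu_0^{-1}\F_b-\F-f_0$ and its derivative with respect to $\dot\chi\in L^\infty$ are bounded by $\eps$.
\end{proposition}

\begin{proof}
We make a finite chain of approximations. The sign $\approx$ means that, up to a constant vector, the error and its derivative in $\dot\chi$ can be made uniformly as small as we wish. Each parameter is fixed before the next one is chosen. Let $\vartheta\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$.

\emph{Step 1: sums of functions of one variable.} The function $G$ in \eqref{law} is locally a $C^1$ limit of polynomials, and a polynomial is a combination of powers of linear forms. Approximating the kernels in $L^1$ and integrating by parts, we get
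\[
\F\approx\sum_jg_j(l_j),\qquad l_j=\int_0^Tk_j(\tau)\big(\chi_2(t)-\chi_2(t-\tau)\big)\,d\tau ,
\]
with finitely many $g_j\in C^\infty(\R;\R^3)$ and $k_j\in C_0^\infty(0,T)$.

\emph{Step 2: a shear flow that records the $l_j$.} Let $a_j=4jS$ and
\[
\varphi(X,y_2)=\tfrac12\sum_jk_j(T-X)(y_2-a_j)^2\,\vartheta\big((y_2-a_j)/S\big).
\]
Let $\Psi$ solve $(\partial_X-\dot\gamma_2\partial_2-\partial_2^2)\Psi=\varphi$ with zero initial value, and put $w=\partial_2\Psi$. For $\gamma=\chi'(t-T+\cdot)$, the function $w(T,y_2)$ equals
\[
\mathsf w(y_2):=\int_0^T\big(e^{\tau\partial_2^2}\partial_2^2\varphi(T-\tau)\big)\big(y_2+\chi_2(t)-\chi_2(t-\tau)\big)^{\vphantom1}_{\,\ast}\,d\tau ,
\]
where $(\cdot)_\ast$ denotes the primitive in $y_2$ that vanishes at $-\infty$. In other words, $\mathsf w$ is obtained by applying the heat flow to $\partial_2\varphi(T-\tau)$, translating, and integrating in $\tau$. Now $\partial_2\varphi(T-\tau,y_2)=k_j(\tau)(y_2-a_j)$ for $|y_2-a_j|\le S$, and $|\partial_2\varphi|\le CS$ everywhere. The heat flow preserves affine functions and has Gaussian tails. So $\mathsf w(a_j)\to l_j$ as $S\to\infty$, together with the derivative in $\dot\chi$. Hence $\F\approx\sum_jg_j(\mathsf w(a_j))$.

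\emph{Step 3: wakes that read the shear.} We choose $b_s=(m_s,\nabla\psi_s)$, with $m_s,\psi_s\in C_0^\infty(\R^2)$, such that
\[
-b_s(a_j,y_3)=g_j(y_3)-C_*e_1\qquad\text{for }|y_3|\le\sup|\mathsf w|+1 .
\]
To this end we take $-\psi_s=(y_2-a_j)g_{j,2}(y_3)+\int_0^{y_3}g_{j,3}$ near these segments. For $m_s$ we take an extension of the functions $-g_{j,1}$ plus $C_*$ times a wide cut-off. For large $C_*$ we have $|\nabla\psi_s|\le c_0m_s$. If $0\le m_e\in C_0^\infty(\R^2)$ approximates the sum of the Dirac masses at the points $(a_j,0)$, then
\begin{equation}\label{read}
\F\approx-\int b_s\big(y_2,y_3+\mathsf w(y_2)\big)\,m_e(y)\,dy .
\end{equation}
Let $0\le\rho\in C_0^\infty(0,1)$ have integral $1$, and put
\[
\tilde b=(\tilde m,\nabla\tilde\psi)=\rho(\sigma)m_ee_1+\rho(1-\sigma)b_s .
\]
The solution of $\partial_\sigma\Theta_0+\mathsf w\,\partial_3\Theta_0=-\tilde m$ with $\Theta_0(0)=0$ is
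\[
\Theta_0(\sigma,y)=-\int_0^\sigma\tilde m\big(\sigma',y_2,y_3-(\sigma-\sigma')\mathsf w(y_2)\big)\,d\sigma' .
\]
Let $\rho$ concentrate at $0$. In $\iint\tilde b\,\Theta_0$, the interaction of each of the two layers with itself tends to a constant, and the cross term tends to the right side of \eqref{read}. Hence $\F\approx\iint\tilde b\,\Theta_0\,d\sigma\,dy$.

\emph{Step 4: realization in \eqref{cross}.} Put $b_r(X,y)=\delta^{-1}\tilde b((X-T)/\delta,y)$, with first component $m_r$. For a given drift $U$, let $\Theta_r$ solve the scalar equation in \eqref{cross} with source $-m_r$. Evaluate it along the paths used to define $\bar u$, and put $\mathcal J(U)=\iint b_r\Theta_r$.

First take $U=\delta^{-1}(0,w)$. In the variable $\sigma=(X-T)/\delta\in[0,1]$ the equation is
\[
\partial_\sigma\Theta_r+w\,\partial_3\Theta_r=\delta(\dot\gamma\cdot\nabla+\Delta)\Theta_r-\tilde m .
\]
Here $w=\mathsf w+O(\delta)$ in every $C^k$ norm in $y_2$, and the same holds for the derivative in $\dot\chi$. The $H^k$ energy estimates for this equation, and for its derivative in $\dot\chi$, are uniform in $\delta$. Applied to $\Theta_r-\Theta_0$ they give an error $O(\delta)$. So $\F\approx\mathcal J(U)$ for small $\delta$.

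Next we truncate the shear. With $\nabla^\perp=(-\partial_3,\partial_2)$, let $U_N$ be the solution of the Navier--Stokes part of \eqref{cross} for
\[
b_g'=-\delta^{-1}\nabla^\perp\big(\varphi\,\vartheta(y_3/N)\big).
\]
The field $U_N^a=\delta^{-1}\nabla^\perp(\Psi\,\vartheta(y_3/N))$ is bounded in every $W^{k,\infty}$, uniformly in $N$. It solves the same equation up to an error in which each term carries a derivative of $\vartheta(y_3/N)$. This error is $O(1/N)$, decays rapidly in $y_2$ and is supported in $|y_3|\le2N$. So it is $O(N^{-1/2})$ in $H^k$. Energy estimates give $U_N-U_N^a=O(N^{-1/2})$ in $H^k$ for $X\le T+1$, and likewise for the derivative in $\dot\chi$. Since $U_N^a=U$ for $|y_3|\le N$, and the scalar $\Theta_r$ belonging to $U$ decays rapidly in $y$, we obtain $\F\approx\mathcal J(U_N)$ for large $N$. We complete $b_g'$ to a profile $b_g=(m_g,b_g')$ supported in $X<T$.

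\emph{Step 5: amplification and drag.} Let $b=b_g+Ab_r$ and $\mu_0=A^2$. The transversal part of $b_r$ is a gradient, so it is absorbed by the pressure and the cross-flow is $U_N$ for every $A$. Thus
\[
\F_b=A^2\mathcal J(U_N)+O(A),\qquad \iint B=O(A),
\]
and we take $A$ large. Finally we add $A^2S_1^{-2}m_0(X,y/S_1)$ to $m$, where $m_0\ge0$ is smooth, is compactly supported in $0<X<T$ and has integral $1$. This adds $\mu_0I$ to $\iint B$ and does not change the cross-flow. The added function is $O(1/S_1)$ in every $H^k$, so it changes $\F_b$ and its derivative by $O(1/S_1)$. We take $S_1$ large.
\end{proof}

\section{Reduction to an Equation for the Body}\label{s:red}

Fix a profile $b$. Put $b_V(x)=b(x_1/V,x')$. Put $\bar u_V(x,t)=\bar u(x_1/V,x',t)$ for $x_1\le V^2$, and $\bar u_V=0$ otherwise. Our approximate solution is
\[
u_a=-\K\big[b_V+\Div(\bar u_V\otimes\bar u_V)\big].
\]

\begin{lemma}\label{l:app}
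The following hold uniformly for $|\dot\chi|\le R$ as $V\to\infty$. We have $[u_a]_s\le C_ad^{-7/4}$. For each $D$, the difference $u_a-\bar u_V$ tends to $0$ uniformly on $\{d\le D\}$. Finally,
\[
\big[u_a+\K\big(b_V+\Div(u_a\otimes u_a)\big)\big]_s=o(1)\,d^{-3/2}.
\]
\end{lemma}

\begin{proof}
For $X=x_1/V\in[0,V]$, the number $\sigma$ with $c_1(t,\sigma)=x_1$ satisfies $|\sigma-X|\le2R$. So $d\le C(1+\sqrt X+|x'+\chi'(t)-\chi'(t-X)|)$. Hence $d\le C$ on the support of $b_V$, and $|\bar u_V|\le Cd^{-7/4}$ by Lemma \ref{l:dec}. Lemma \ref{l:os}(i) gives the first claim.

Write $u_a$ as an integral over $(z,\tau)$ against $\Gamma$ and $\nabla\Gamma$. By Lemma \ref{l:conv} the region $|z|+\sqrt\tau\ge N$ contributes $O(N^{-7/4})$. On the rest the kernels are integrable, and $\tilde x_1/V=X-\tau+O(N^2/V)$. Since $b$ and $\bar u$ are Lipschitz, on $\{d\le D\}$ we may replace $\tilde x_1/V$ by $X-\tau$ with an error $o(1)$. The new integrand vanishes for $\tau>X$, so its tail is uniformly small as well. In it $z_1$ appears only in the kernels. Now $\int\partial_1\Gamma\,dz_1=0$, and $\int\Gamma\,dz_1$ is the two-dimensional heat kernel on the first component and the two-dimensional Stokes kernel on the other two. So the new integral is Duhamel's formula for \eqref{cross}, and it equals $\bar u_V$. This proves the second claim.

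It follows that $[u_a\otimes u_a-\bar u_V\otimes\bar u_V]_0=o(1)d^{-3}$, and Lemma \ref{l:os}(i) gives the third.
\end{proof}

An \emph{input} of size $R$ is a triple $\z=(\chi,\xi,g)$ of functions $\R\to\R^3$, with $\chi$ Lipschitz, $\xi$ and $g$ measurable, and $|\dot\chi|+|\xi|+|g|\le R$. For differences of inputs we use the norms
\[
|\z|_p=\sup_t\,(1+|t|)^{-p}\big(|\chi|+|\dot\chi|+|\xi|+|g|\big).
\]
A map of inputs is \emph{causal} if its value at time $t$ depends only on the input up to time $t$. When such a map is evaluated at time $0$, the supremum may be restricted to $t\le0$.

\begin{theorem}\label{th:red}
Let $\F$ be a force law and let $R,\eps>0$. There are a body $\B$, a speed $V$, a number $\mu_0\ge1$ and a vector $F_0$ such that the following holds for every mass $M=|\B|+\mu_0/\theta$ with $0<\theta\le1$. There are causal maps $\z\mapsto u[\z]$ and $\z\mapsto\RR[\z]=(\RR_1,\RR_2)[\z]$ on inputs of size $R$. They commute with time shifts, are unchanged when a constant is added to $\chi$, and have these properties.

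\textup{(a) Smallness.} We have $|\RR[\z]|\le\eps$. If $\chi-\tilde\chi$ is bounded, then
\[
|\RR[\z](0)-\RR[\tilde\z](0)|\le\eps\,|\z-\tilde\z|_1 .
\]
If $|\z-\tilde\z|_1\to0$ while $|\z-\tilde\z|_0$ stays bounded, then $\|u[\z](0)-u[\tilde\z](0)\|_4\to0$.

\textup{(b) Reduction.} If $\z$ solves
\begin{equation}\label{red}
\dot\chi=\xi+\theta\RR_1[\z],\qquad \dot\xi=g+\theta\big(\F[\chi]-\xi+\RR_2[\z]\big)
\end{equation}
on $\R$, then $(u[\z],\chi)$ is a motion under the external force $\mathsf G=Mg-F_0$.

\textup{(c) Disturbances.} Fix $M$, and let $\bw_0\in\mathcal V$ with $\delta=\|w_0\|_{H^1}$ small. There are causal maps $u^*,\RR^*$, equal to $u,\RR$ for $t<0$, such that $\|u^*[\z]-u[\z]\|_4+|\RR^*[\z]-\RR[\z]|$ is at most $C\delta$ and tends to $0$ as $t\to\infty$. The map $\RR^*-\RR$ has Lipschitz constant $C\delta$ for $|\cdot|_0$. If $\z$ solves \eqref{red} with $\RR^*$ for $t\ne0$, and $\xi$ jumps by $\hat w_0$ at $t=0$, then $(u^*[\z],\chi)$ is a motion for $t\ge0$ under the same force, with initial velocity field $u[\z](0-)+w_0$.
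\end{theorem}

\begin{proof}
Take $b,\mu_0,f_0$ from Proposition \ref{p:dense}, with accuracy much smaller than $\eps/((2+T)(1+R))$. For large $V$ put
\[
\MM(x)=V^{-1}B(x_1/V,x'),\qquad \mathbb K=\int\MM\,dx=\iint B,\qquad F_0=V\mathbb Ke_1+\mu_0f_0 .
\]
The body will be one of the $\B_n$ belonging to $\MM$, with $n=n(V)$ large. We work with inputs of size $R+1$.

\emph{Step 1: a fixed point.} We look for $\bu=\bv+\be$, where $\bv=(v,\hat v)$ with $\hat v=\xi-Ve_1$ solves the Brinkman problem and $\be$ is the homogenization error. Put
\[
\bff=\Big(u-\Div\big((a+u)\otimes u\big),\ \hat u+\mu^{-1}(Mg-F_0)\Big),
\]
and consider the following equations for $(v,\be)$:
\begin{equation}\label{fix}
\begin{aligned}
v&=-\K\big[b_V+\Div(v\otimes v)\big]+\K\big[e-\MM(v-\xi)-\Div(a\otimes e+u\otimes u-v\otimes v)\big],\\
\be(t)&=\int_0^\infty D_n(\tau)\bff(t-\tau)\,d\tau .
\end{aligned}
\end{equation}
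We use the norms
\[
\|(v,\be)\|_{(p)}=\sup\frac{[v]_s}{d^{-3/2}W^pE}+V^2\sup_t\frac{\|\be(t)\|_\sharp}{(1+|t|)^p},
\]
and the convex set $\mathcal C$ defined by $[v]_s\le10(C_a+1)d^{-3/2}$ and $V^2\|\be\|_\sharp\le1$.

By \eqref{prod} and Lemma \ref{l:os}(iii), we can fix $\kappa$ and $L$, independently of $V$, so that on $\mathcal C$ the first term of \eqref{fix} has a derivative in $v$ of norm at most $1/4$, for all $p\in[0,5/4]$. The second term is $O(1/V)$ by Lemma \ref{l:os}(i). Indeed $|\MM|\le CV^{-1}d^{-15/4}$, $|a|\le2V$ and $[e]_s\le V^{-2}\langle x\rangle^{-3}$. By \eqref{prod} and \eqref{pair} we have $\|\bff\|_\flat\le C(V)$. So, by Proposition \ref{p:D}, we can choose $n$ independently of $\mu$ so that the last line of \eqref{fix} is also $O(1/V)$ in our norm, and $|\B_n|\le1/V$.

All terms are polynomial in the unknowns and in $\dot\chi,\xi,g$, apart from $\K$, which is covered by Lemma \ref{l:os}(ii). Hence the same $O(1/V)$ bounds hold for the first derivatives of the small terms, in each of the norms. The derivatives of the whole right side with respect to the input, and its second derivatives for $p=0$, are bounded independently of $V$.

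For large $V$ the right side of \eqref{fix} thus has Lipschitz constant $1/2$ on $\mathcal C$. By Lemma \ref{l:app} it maps a ball of radius $o(1)$ about $(u_a,0)$ into itself, for $p=0$. We obtain a fixed point in this ball, unique in $\mathcal C$. Uniqueness, which holds equally on half-lines $t\le t_0$, gives causality and the stated invariances.

Changing $\chi$ by at most $1$ changes $d$ by a factor at most $3$, so the fixed point stays in the same set $\mathcal C$. By the implicit function theorem it is $C^2$ in the input for $p=0$, with bounds independent of $V$ and $\mu$. Summing the Neumann series in the norm with index $p$ shows that its first derivative is bounded from $|\cdot|_p$ to $\|\cdot\|_{(p)}$.

\emph{Step 2: proof of \textup{(a)}.} We define $u[\z]=v+e$, $\RR_1=\mu\hat e/\mu_0$ and
\[
\mu_0\RR_2=\Big(\int\MM v-\F_b\Big)+\big(\F_b-\mu_0\F-\mu_0f_0\big)-(\mathbb K-\mu_0I)\xi+\mu\hat e+|\B|g .
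\]
All terms except the first bracket, which we call $\mathcal E$, are small together with their derivatives for $|\cdot|_1$. This follows from Proposition \ref{p:dense} and Step 1. By Lemma \ref{l:app}, $\mathcal E\to0$ uniformly as $V\to\infty$. By (T), its derivative at time $0$ in a direction $\eta$ is $o(1)|\eta|_0$. By Step 1 it is also at most $C|\eta|_{5/4}$. Splitting $\eta$ with a cut-off at $|t|\sim N$, we bound it by $(o(1)N+CN^{-1/4})|\eta|_1$. We take $N$ and then $V$ large, and integrate along segments of inputs. This proves the bounds for $\RR$.

At time $0$ we have $[u[\z]-u[\tilde\z]]_s\le C\min(1,d^2|\z-\tilde\z|_1)\,d^{-3/2}$, which gives the continuity in $L^4$. From now on $V$ and $n$ are fixed.

\emph{Step 3: proof of \textup{(b)}.} We have $\MM(v-\hat v)=b_V+\MM(v-\xi)$. So the first equation of \eqref{fix} and the second equation of \eqref{red} are the two components of
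\begin{equation}\label{brink}
\partial_t\bv+(1+A_\infty)\bv=P_\infty\bff ,
\end{equation}
in the sense of distributions. Let $\bff^k$ be obtained by cutting off $f$ at radius $k$, and let $\bv^k$ and $\bu^k$ be its time convolutions with $\T_\infty$ and $\T_n$. By the kernel bounds for $\T_0$ and Proposition \ref{p:D} with $n=0$, the $\bv^k$ converge locally to a solution of \eqref{brink}. Write both this limit and $\bv$ by Duhamel's formula for $\T_0$. Their difference is then generated by the compactly supported Brinkman term, so it is bounded in $\mathcal H$ for $t\in\R$. It solves the homogeneous equation, and therefore vanishes. Also $\bu^k-\bv^k\to\be$, so $\bu^k\to\bu$ locally.

Each $\bu^k$ takes values in $\mathcal V_n$ and solves $\partial_t\bu^k+(1+A_n)\bu^k=P_n\bff^k$ weakly. In the limit we get $u=\hat u$ on $\B$, and \eqref{weak} for smooth test fields. The first equation of \eqref{red} says precisely that $\hat u=\dot\chi-Ve_1$.

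It remains to check the function class. Since $[u]_s\le Cd^{-3/2}$, the field $u$ is bounded in $L^4$, and it is weakly continuous by \eqref{fix}. By Proposition \ref{p:D}, $e$ is bounded in $H^1$. Finally $v=\K(f_1+\Div F_1)$, with $f_1$ bounded in $L^{8/7}\cap L^2$ and $F_1$ bounded in $L^{3/2}\cap H^{1-s}$. The gradient of the integrand is thus $O(\tau^{-15/16})$ in $L^2$ for $\tau<1$, and $O(\tau^{-17/16})$ for $\tau>1$. So $\nabla v$ is bounded in $L^2$.

\emph{Step 4: proof of \textup{(c)}.} Let $w$ be the Navier--Stokes flow in $\R^3$ with initial value $w_0$. By the small-data theory \cite{Ka} it is global, with $\|w\|_{H^1}\le C\delta$ and $\|w\|_{H^2}\le C\delta(1+t^{-1/2})$. For $t\ge1$ it satisfies $\|w\|_{W^{2,\infty}}\le C\delta t^{-3/4}$. Put $u_*(x,t)=w(x-c(t,t),t)$ for $t\ge0$ and $u_*=0$ for $t<0$.

We modify \eqref{fix} as follows. We put $u=v+u_*+e$. We replace $\MM v$ by $\MM(v+u_*)$, here and in $\RR_2$. In the first equation we replace $u\otimes u$ by $u\otimes u-u_*\otimes u_*$. To the second we add $D_n(t)\bw_0$ for $t>0$.

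The new terms vanish for $t<0$. In the norm with $p=0$ they are $O(\delta)$, and their size at time $t$ tends to $0$ as $t\to\infty$. For the products of $u_*$ with $v+e$ this follows from \eqref{ker} and \eqref{K2}, which give the bound
\[
C\delta\,d^{-3/2}\int_0^t(1+\tau^{-15/16})(1+\tau)^{-1/2}(1+t-\tau)^{-3/4}\,d\tau\le C\delta(1+t)^{-1/4}d^{-3/2}.
\]
For $\K(\MM u_*)$ it follows from \eqref{K1} and the tail bound of Lemma \ref{l:conv}. For the second equation it follows from Proposition \ref{p:D}, because the new part of $\bff$ has norm at most $C\|[u_*]_s\|_{L^4}\le C\delta(1+t)^{-3/8}$. The same estimates bound the Lipschitz constants by $C\delta$, since a variation $\eta$ of $\chi$ inserts $(\eta(t)-\eta(0))\cdot\nabla$ in $u_*$.

So the modified system has a fixed point within $C\delta$ of the old one. By the $C^2$ bounds of Step 1, the difference has Lipschitz constant $C\delta$ in the input. Apply the contraction estimate with $p=1$, with the origin of time moved to $t_0$. In this norm the new terms tend to $0$ as $t_0\to\infty$, and hence so does the difference of the fixed points at time $t_0$. Finally, the argument of Step 3 gives $\bu^*(t)=\int_0^\infty\T_n(\tau)\bff(t-\tau)\,d\tau+\T_n(t)\bw_0$ for $t>0$. This is the last assertion.
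\end{proof}

\begin{remark}\label{r:cont}
Let $\eps$ and $\delta$ be small. Suppose the input is given for $t<0$, together with $\xi(0)$, and impose $g=-\omega^2\chi$ for $t\ge0$. On short intervals of fixed length, \eqref{red} is a contraction for $(\dot\chi,\xi)$ in the supremum norm, with either $\RR$ or $\RR^*$. So it can be solved forward as long as the input has size at most $R-1$.
\end{remark}

\section{On the Occurrence of Destructive Oscillations}\label{s:big}

The body in Theorem \ref{th:red} does not depend on the mass or on the spring, and the amplitude of $\chi$ is unrestricted. We can therefore let the density ratio tend to zero with everything else fixed.

\begin{theorem}\label{th:big}
There are a body $\B$ and a speed $V$ with the following property. For every $\ell>0$ and all sufficiently large $M$, problem \eqref{NS}--\eqref{spring} has an equilibrium $(u_e,\chi_e)$ such that the motion starting from $(u_e,\chi_e+\eta e_2)$ is global for every $\eta$ with $0<|\eta|\le1$. For all large integers $k$, on the interval $2\pi k\le\omega t\le2\pi(k+1)$, this motion satisfies
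\[
\big(\chi(t)-\chi_e\big)\cdot e_2=\sqrt{M/\ell}\,\big(A_k\sin(\omega t+\varphi_k)+r(t)\big),
\]
with constants $\varphi_k$ and $A_k\in[0.9,1.1]$, and with $|r|\le0.1$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{th:red} with $R=10$, a small absolute constant $\eps$, and the law of Rayleigh type
\[
\F[\chi](t)=G\big(\chi_2(t)-\chi_2(t-1)\big)e_2,\qquad G(x)=2x-\tfrac43x^3 .
\]
For fixed $\ell$, both $\omega$ and $\kappa:=\pi\theta/\omega$ tend to $0$ as $M\to\infty$. By contraction there are vectors $\xi_e,g_e=O(\theta)$ such that the constant input $\z_e=(0,\xi_e,g_e)$ solves \eqref{red}. This gives an equilibrium, with $u_e=u[\z_e]$ and $\chi_e=-g_e/\omega^2$. We take the input $(\chi_e+\eta e_2,\xi_e,g_e)$ for $t<0$, and continue it by Remark \ref{r:cont} with $\xi(0)=\xi_e$.

Put $Z=(\xi-\xi_e)+i\omega(\chi-\chi_e)$. We use the maximum norm in $\mathbb C^3$, and let $m(t)=\sup_{[0,t]}|Z|$. Suppose that $m(t)\le2$. We compare $\z(t+\cdot)$ with $\z_e$, after subtracting the constant $\chi(t)$. Since $|\chi(t+\tau)-\chi(t)|\le|\tau|\sup|\dot\chi|$, part (a) of Theorem \ref{th:red} gives
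\[
|\RR[\z](t)-\RR[\z_e]|\le C\eps\big(m(t)+\sup\nolimits_{[0,t]}|\dot\chi|\big).
\]
By \eqref{red} we then have $|\dot\chi|\le Cm$ and $|\dot\xi|\le C\omega m$. Hence $\chi_2(t)-\chi_2(t-1)=\operatorname{Re}Z_2+O(\omega m)$, and
\[
\dot Z=i\omega Z+\theta\big(G(\operatorname{Re}Z_2)e_2-\operatorname{Re}Z+O((\eps+\omega)m)\big),
\]
with absolute constants. Let $Z^k=Z(2\pi k/\omega)$. Integrating $e^{-i\omega t}Z$ over one period gives
\[
Z^{k+1}=Z^k+\kappa\big(-Z^k_1,\ (1-|Z^k_2|^2)Z^k_2,\ -Z^k_3\big)+\kappa r^k ,
\]
where $|r^k|\le C(\eps+\omega+\kappa)\max_{j\le k}|Z^j|$. We choose $\eps$, and then $M$, so that this factor is at most $1/100$.

Initially $Z^0=i\omega\eta e_2$. By induction, $|Z^k_1|$ and $|Z^k_3|$ are at most $\frac1{100}\max_{j\le k}|Z^j_2|$. Until it reaches $0.9$, the number $|Z_2^k|$ therefore grows at each step by a factor at least $1+\kappa/6$. After that it stays in $[0.9,1.1]$. Indeed, the increasing map $A\mapsto A+\kappa A(1-A^2)$ moves both endpoints of this interval inward by more than $\kappa/6$. So $m$ never reaches $2$, and the solution is global. On the $k$-th period $Z=Z^ke^{i\omega t}+O(\kappa)$, and we take the imaginary part.
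\end{proof}

\section{A Persistence Result for Equations with Long Memory}\label{s:pers}

Let $\Y$ be a smooth vector field on a Euclidean space, with flow $\phi_t$. By a \emph{hyperbolic attractor} we mean a compact, asymptotically stable invariant set $\Lambda$ without equilibria, with a continuous invariant splitting $E^s\oplus\R\Y\oplus E^u$ in which $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. We allow $E^u=0$.

We use three classical facts \cite{FH}.
\begin{itemize}
\item \emph{Shadowing.} A curve $Z:\R\to\R^N$ sufficiently close to $\Lambda$, with $\dot Z-\Y(Z)$ sufficiently small, is as close as we wish to a reparametrized orbit in $\Lambda$.
\item \emph{Expansivity.} If the orbits of $\lambda,\lambda'\in\Lambda$ stay sufficiently close after a reparametrization fixing $0$, then $\lambda'=\phi_t\lambda$ with $|t|$ as small as we wish.
\item A set that is hyperbolic within an invariant submanifold is hyperbolic in the ambient space if the linearized flow contracts the normal bundle uniformly.
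\end{itemize}

For a bounded function $Z$ we write $Z_t=Z(t+\cdot)|_{(-\infty,0]}$ and $\|Z\|_-=\sup_{\tau\le0}|Z(\tau)|/(1+|\tau|)$. Consider the equation
\begin{equation}\label{fde}
\dot Z(t)=\Y(Z(t))+\rho(Z_t),\qquad |\rho|\le\eps,\qquad |\rho(Z)-\rho(\tilde Z)|\le\eps\|Z-\tilde Z\|_- .
\end{equation}
On uniformly bounded histories, $\rho$ is continuous for locally uniform convergence.

\begin{lemma}\label{l:pers}
Let $\Lambda$ be a hyperbolic attractor. There are a neighborhood $\mathcal U$ of $\Lambda$ and a constant $C$ such that, for small $\eps$, the solutions $\R\to\mathcal U$ of \eqref{fde} form a family $Z^\lambda$, $\lambda\in\Lambda$. The map $\lambda\mapsto Z^\lambda$ is injective, and continuous for locally uniform convergence. There are $C^1$ functions $\alpha_\lambda$ with $\alpha_\lambda(0)=0$ such that
\[
|Z^\lambda(\alpha_\lambda(t))-\phi_t\lambda|+|\dot\alpha_\lambda-1|\le C\eps,\qquad Z^{\phi_t\lambda}=Z^\lambda(\alpha_\lambda(t)+\cdot).
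\]
\end{lemma}

\begin{proof}
We seek $Z(\alpha(t))=\phi_t\lambda+v(t)$, with $v\in E^s\oplus E^u$ and $\dot\alpha=1+\beta$. With $\Y$ and $D\Y$ evaluated at $\phi_t\lambda$, equation \eqref{fde} becomes
\[
\dot v-D\Y\,v-\beta\Y=f:=(1+\beta)\big(\Y(\phi_t\lambda+v)-\Y+\rho(Z_{\alpha(t)})\big)-D\Y\,v .
\]
Split $f=f^s+f^0\Y+f^u$. For bounded $v$ this equation is equivalent to
\begin{equation}\label{LP}
\beta=-f^0,\qquad v(t)=\int_{-\infty}^tD\phi_{t-\tau}f^s\,d\tau-\int_t^\infty D\phi_{t-\tau}f^u\,d\tau .
\end{equation}
Consider continuous pairs with $|v|,|\beta|\le r$, where $v$ has Lipschitz constant at most $1$. For two such pairs,
\[
|Z(\alpha(t)+\tau)-\tilde Z(\tilde\alpha(t)+\tau)|\le\|v-\tilde v\|_\infty+C|\tau|\,\|\beta-\tilde\beta\|_\infty .
\]
The weight in $\|\cdot\|_-$ absorbs the factor $|\tau|$. Hence $f$ has size $C(r^2+\eps)$ and Lipschitz constant $C(r+\eps)$. For a small fixed $r$ and all small $\eps$, \eqref{LP} is thus a contraction of this set. Its fixed point is $O(\eps)$, and uniqueness gives the shift identity.

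If $\lambda_k\to\lambda$, a subsequence of the equi-Lipschitz functions $v_k,\alpha_k$ converges locally uniformly. So does $\beta_k$, by the first equation of \eqref{LP}. The limit is the fixed point for $\lambda$, which proves continuity. If $Z^\lambda=Z^{\lambda'}$, expansivity gives $\lambda'=\phi_t\lambda$ with $t$ small, so that $Z^\lambda(\alpha_\lambda(t))=Z^\lambda(0)$. Over this short time $\dot Z^\lambda$ is close to $\Y(\lambda)\neq0$. Hence $t=0$.

Let $\mathcal U$ be a compact neighborhood of $\Lambda$ in its basin. A solution $Z:\R\to\mathcal U$ stays within $o(1)$ of $\Lambda$ as $\eps\to0$. By shadowing, it is $o(1)$-close to a reparametrized orbit $\phi_t\lambda$. Let $\alpha(t)$ be the nearby time at which $Z$ crosses the hyperplane $\phi_t\lambda+E^s\oplus E^u$. These hyperplanes are $C^1$ in $t$ and uniformly transversal to $\Y$. So $\alpha$ is $C^1$, and $v,\dot v,\beta$ are $o(1)$. By uniqueness $Z$ is a time shift of $Z^\lambda$, and thus belongs to the family.
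\end{proof}

\section{A Force Law with a Prescribed Attractor}\label{s:obs}

Let $\omega>0$, let $\Lambda$ be a hyperbolic attractor of a field $Y$ on $\R^n$, with flow $\phi_t$, and let $h:\R^n\to\R^3$ be smooth. We may assume that $Y$ and $h$ have compact support. We write $Yh$ for the derivative of $h$ along $Y$, and put
\[
S=Yh_2,\qquad H=Y^2h+Yh+\omega^2h .
\]
If $\dot q=Y(q)$, then $\chi=h(q)$ solves $\ddot\chi+\dot\chi+\omega^2\chi=H(q)$. To turn $H(q)$ into a force law we must recover $q$ from the past of $\sigma=\dot\chi_2$, and do so in a way that makes the resulting motion stable. For this we use the observer equation
\begin{equation}\label{obs}
\dot q=Y(q)+L(q)\big(\sigma-S(q)\big),
\end{equation}
with a vector field $L$ to be chosen. We also use the field
\[
\Y(\chi,\xi,q)=\big(\xi,\ -\omega^2\chi-\xi+H(q),\ Y(q)+L(q)(\xi_2-S(q))\big).
\]

\begin{lemma}\label{l:cor}
After an arbitrarily $C^1$-small change of $h_2$, there is $L\in C_0^\infty(\R^n;\R^n)$ such that:
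\begin{itemize}
\item[\textup{(i)}] along orbits in $\Lambda$, the time-one propagator of $\dot v=DY\,v-L\,(\nabla S\cdot v)$ has norm less than $1/4$;
\item[\textup{(ii)}] each $\lambda\in\Lambda$ is determined by the values $S(\phi_t\lambda)$, $-1\le t\le0$;
\item[\textup{(iii)}] the set $\tilde\Lambda=\{(h(\lambda),Yh(\lambda),\lambda):\lambda\in\Lambda\}$ is a hyperbolic attractor of $\Y$.
\end{itemize}
\end{lemma}

\begin{proof}
In a flow box there are $n$ functions $t_j$ with $Yt_j=1$ and independent gradients. So we can find finitely many cut-offs $\zeta_j$ and functions $t_j$, with $Yt_j=1$ near the support of $\zeta_j$, such that $\mathsf Q=\sum_j\zeta_j^2\,\nabla t_j\otimes\nabla t_j\ge I$ on $\Lambda$. We add to $h_2$ the function
\[
N^{-3/2}\sum_jj^{-2}\zeta_j\sin(jNt_j),
\]
which is $O(N^{-1/2})$ in $C^1$. Then $\nabla S=-N^{1/2}\sum_j\zeta_j\sin(jNt_j)\nabla t_j+O(1)$. Put $L=k_0N^{-1}\nabla S$, with $k_0=2\|DY\|_\infty+4$.

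The matrix $L\otimes\nabla S$ is bounded uniformly in $N$. Along an orbit the phases $jNt_j$ have distinct speeds $jN$. So the time primitive of this matrix converges to that of $\frac12k_0\mathsf Q$, uniformly over unit orbit segments in $\Lambda$. The propagators therefore converge to those of $\dot v=(DY-\frac12k_0\mathsf Q)v$, which have norm at most $e^{-2}$. This gives (i) for large $N$.

For (iii), put $x=\chi-h(q)$ and $y=\xi-Yh(q)$. The flow of $\Y$ becomes
\[
\dot x=y-(Lh)\,y_2,\qquad \dot y=-\omega^2x-y-(LYh)\,y_2,\qquad \dot q=Y+L\,y_2 .
\]
Here $Lh_2=O(N^{-1/2})$ and $0\le LYh_2=k_0N^{-1}|\nabla S|^2\le C$, with $C$ independent of $N$. For a small fixed $c>0$ and large $N$, the form $\omega^2x_2^2+y_2^2+cx_2y_2$ therefore decays at a uniform exponential rate. The other components of $(x,y)$ are damped oscillators driven by $y_2$. So the invariant manifold $x=y=0$, which carries the flow of $Y$, attracts exponentially. This gives (iii).

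The inequalities just used survive a $C^2$-small change of $h_2$, with $L$ defined by the same formula. Near $\Lambda$ we add to $h_2$ a small polynomial of degree at most $4n+3$. Such polynomials have arbitrary jets of order $2n+1$ at two points $q\ne q'$. Where $Y\ne0$, the equations $Y^jh_2(q)=Y^jh_2(q')$, $1\le j\le2n+1$, thus define a submanifold of codimension $2n+1$ in the space of triples consisting of $q$, $q'$ and the polynomial. Its projection to the space of polynomials has measure zero. Any polynomial outside this projection gives (ii).
\end{proof}

Let $\mathcal D_r$ be the set of solutions $(q,\sigma)$ of \eqref{obs} on $(-\infty,0]$ with $\dist(q,\Lambda)+|\sigma-S(q)|\le r$. We regard a force law at time $0$ as a function of $\sigma=\dot\chi_2$.

\begin{lemma}\label{l:law}
There is $r>0$ with the following properties. On $\mathcal D_r$, $\sigma$ determines $q$. For every $\eps>0$ there is a force law $\F$ such that $\RR_3:=\F(\sigma)-H(q(0))$ is bounded by $\eps$ on $\mathcal D_r$, and has Lipschitz constant at most $\eps$ there for the norm $\|(q,\sigma)\|_-$.
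\end{lemma}

\begin{proof}
By Lemma \ref{l:cor}(i) and continuity there is $r_1>0$ such that, along solutions of \eqref{obs} with $\dist(q,\Lambda)+|\sigma-S(q)|\le2r_1$, the linearized equation has propagator bounded by $C2^{-(t-t')}$. Let $Q_N(z,\sigma')$ be the value at time $0$ of the solution with signal $\sigma'$ that equals $z$ at time $-N$. A continuity argument gives $r_2>0$, independent of $N$, such that this solution stays in the above region whenever $(z,\sigma')$ is within $r_2$ of $(q(-N),\sigma)$ for some $(q,\sigma)\in\mathcal D_{r_1}$. For such data the first and second variation equations give
\begin{equation}\label{Q}
|D_\sigma Q_N|\le C,\qquad |D_zQ_N|+|D_zD_\sigma Q_N|\le CN2^{-N}.
\end{equation}

By Lemma \ref{l:cor}(ii) and the Stone--Weierstrass theorem, there is an $\R^n$-valued polynomial $\pi$ in finitely many integrals $\int_{-1}^0K\sigma$ such that $|\pi(S(\phi_\cdot\lambda))-\lambda|\le r_2/4$ on $\Lambda$. If $r\le r_1$ is small, then $|\pi(\sigma_{-N})-q(-N)|\le r_2/2$ on $\mathcal D_r$ for all $N$.

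Since $q(0)=Q_N(q(-N),\sigma)$, \eqref{Q} shows that $Q_N(\pi(\sigma_{-N}),\sigma)\to q(0)$ as $N\to\infty$. Thus $\sigma$ determines $q$. It also shows that
\[
H\big(Q_N(\pi(\sigma_{-N}),\sigma)\big)-H(q(0))
\]
is $O(N2^{-N})$, with a Lipschitz constant of the same order for the supremum norm on $[-N-1,0]$. For nearby pairs this follows from the derivative bounds, and for distant pairs from the size bound. Passing to $\|\cdot\|_-$ costs a factor $N+2$. We fix $N$ large.

Finally, in the second argument of $Q_N$ we replace $\sigma$ by its averages over a fine partition of $[-N,0]$. The result is a force law. Equation \eqref{obs} is affine in $\sigma$, and the primitives of the averaged signals converge uniformly. So the error tends to $0$ with the mesh, uniformly on bounded sets of $L^\infty$. The second derivatives are bounded independently of the partition, and (T) completes the proof.
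\end{proof}

\section{A Realization Theorem for Stable Oscillations}\label{s:main}

\begin{theorem}\label{th:main}
Let $\omega,\eps_0>0$. Let $\Lambda$ be a hyperbolic attractor of a smooth field $Y$ on $\R^n$, with flow $\phi_t$, and let $h:\R^n\to\R^3$ be smooth. There are a body $\B$, a speed $V$, a mass $M$ and a vector $F_0$ such that problem \eqref{NS}--\eqref{spring}, with natural frequency $\omega$, has motions $(u^\lambda,\chi^\lambda)$, $\lambda\in\Lambda$, defined for all $t\in\R$ and with the following properties.

\textup{(a) Equivalence.} The map $\lambda\mapsto(u^\lambda,\chi^\lambda)(0)$ is a homeomorphism of $\Lambda$ onto a compact set $\mathcal A\subset L^4\times\R^3$. There are time changes $\alpha_\lambda$, with $\alpha_\lambda(0)=0$ and $|\dot\alpha_\lambda-1|\le\eps_0$, such that
\[
(u^\lambda,\chi^\lambda)(\alpha_\lambda(t))=(u^{\phi_t\lambda},\chi^{\phi_t\lambda})(0).
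\]

\textup{(b) Path of the body.} For all $\lambda$ and $t$,
\[
|\chi^\lambda(\alpha_\lambda(t))-h(\phi_t\lambda)|+|\dot\chi^\lambda(\alpha_\lambda(t))-Yh(\phi_t\lambda)|\le\eps_0 .
\]

\textup{(c) Stability.} For every $\eps_1>0$ there is $\delta>0$ with the following property. If $\lambda\in\Lambda$, $\bw_0\in\mathcal V$ and $\|w_0\|_{H^1}+|\eta_0|\le\delta$, then the motion starting from $(u^\lambda(0)+w_0,\chi^\lambda(0)+\eta_0)$ exists for all $t\ge0$. Its distance from $\mathcal A$ in $L^4\times\R^3$ never exceeds $\eps_1$, and tends to $0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
We modify $h$ and choose $L$ by Lemma \ref{l:cor}, and take $r$ from Lemma \ref{l:law}. Write $Z=(\chi,\xi,q)$. Choose $R$ so that the input $(\chi,\xi,-\omega^2\chi)$ has size less than $R-1$ whenever $\dist(Z,\tilde\Lambda)\le1$ and $|\dot\chi-\xi|\le1$. For a small $\eps$, take $\F$ from Lemma \ref{l:law} and apply Theorem \ref{th:red} with $\theta=1$. System \eqref{red} with $g=-\omega^2\chi$, together with \eqref{obs} for $\sigma=\dot\chi_2$, reads
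\begin{equation}\label{full}
\dot Z=\Y(Z)+\big(\RR_1,\ \RR_2+\RR_3,\ L(q)\,\RR_1\cdot e_2\big).
\end{equation}

\emph{Step 1: elimination of $\dot\chi$ from the errors.} The $\RR_j$ are functions of the history of $(Z,\nu)$, where $\nu=\dot\chi$. They are defined on the set $\mathcal D$ of bounded histories for which the input has size $R$ and $(q,\nu_2)\in\mathcal D_r$. There they have size and Lipschitz constant $C\eps$ for $\|\cdot\|_-$. By McShane's formula and truncation we extend them, with bounds of the same form, to all pairs of bounded functions.

For a given bounded $Z$, the equation $\nu(t)=\xi(t)+\RR_1(Z_t,\nu_t)$ is a contraction for $\|\cdot\|_-$, because $\|\nu_t\|_-\le(1+|t|)\|\nu\|_-$ for $t\le0$. Its solution $\nu=\mathcal N[Z]$ is causal, commutes with shifts, and is Lipschitz in $Z$ for $\|\cdot\|_-$. Substituting it in \eqref{full} gives an equation of the form \eqref{fde}, with $C\eps$ in place of $\eps$.

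\emph{Step 2: proof of \textup{(a)} and \textup{(b)}.} Lemma \ref{l:pers} gives solutions $Z^\lambda$, where we identify $\tilde\Lambda$ with $\Lambda$. They satisfy $\dot\chi=\mathcal N[Z]$ and \eqref{obs} exactly, and they are $C\eps$-close to $\tilde\Lambda$. For small $\eps$ their histories thus lie in $\mathcal D$, where the extension changed nothing. So they solve \eqref{red}, and Theorem \ref{th:red}(b) yields motions $(u^\lambda,\chi^\lambda)$. Lemma \ref{l:pers} gives (b) and the identity in (a). Together with Theorem \ref{th:red}(a), it also gives continuity in $\lambda$.

If two of these motions agree at $t=0$, they agree on $\R$ by Lemma \ref{l:uniq}. Their $q$-components then agree by Lemma \ref{l:law}. By the first equation of \eqref{red}, the difference of their $\xi$-components is at most $\eps$ times its own supremum, so it vanishes. Hence the two values of $\lambda$ coincide. A continuous injection of a compact set is a homeomorphism onto its image, which proves (a).

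\emph{Step 3: proof of \textup{(c)}.} For $t<0$ take the input $(\chi^\lambda+\eta_0,\xi^\lambda,-\omega^2\chi^\lambda)$ and $q=q^\lambda$. Let $\xi$ jump by $\hat w_0$ at $t=0$. Continue by Remark \ref{r:cont}, with $\RR^*$, and by \eqref{obs}. As long as the history stays in $\mathcal D$ we have $|\dot Z-\Y(Z)|\le C\eps+C'\delta$, where only $C'$ depends on the body. Since $\tilde\Lambda$ is asymptotically stable, $Z$ then stays in any prescribed neighborhood of it, provided that $\eps$ and then $\delta$ are small. So the history never leaves $\mathcal D$, the solution is global, and $Z\in\mathcal U$. By Theorem \ref{th:red}(c) we obtain the motion with the required initial value.

By Theorem \ref{th:red}(a),(c), the function $Z$ solves \eqref{full} for $t\neq0$ up to an error that is $O(\delta)$ and tends to $0$ as $t\to\infty$. The contraction estimate of Step 1 shows that $\dot\chi-\mathcal N[Z]$ has the same two properties. Hence so does the error in \eqref{fde}.

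Now consider such solutions $Z_k$ and times $t_k\ge0$, where either $\delta_k\to0$, or the solution is fixed and $t_k\to\infty$. In both cases a subsequence of $Z_k(t_k+\cdot)$ converges locally uniformly to a solution $\R\to\mathcal U$ of \eqref{fde}. By Lemma \ref{l:pers} the limit is some $Z^{\lambda_*}$. The velocities $\dot\chi_k(t_k+\cdot)$ converge locally uniformly to $\mathcal N[Z^{\lambda_*}]$, so the shifted inputs converge in $|\cdot|_1$. By Theorem \ref{th:red}(a),(c), the states at the times $t_k$ converge to a point of $\mathcal A$. The first case proves stability and the second proves attraction.
\end{proof}

\begin{corollary}
For every natural frequency $\omega>0$, each of the following occurs for a suitable body, mass and speed.
\begin{itemize}
\item[\textup{(i)}] Given finitely many smooth periodic paths in $\R^3$, of any amplitudes and periods, there are coexisting, orbitally asymptotically stable periodic motions whose paths and periods are as close to the given ones as we wish.
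\item[\textup{(ii)}] There is an asymptotically stable compact invariant set of positive topological entropy that contains a dense orbit and in which periodic motions are dense. Its dimension can be made as large as we wish.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), let $\Lambda$ be a union of disjoint attracting hyperbolic cycles in the plane with the given periods, and let $h$ map them to the given paths. For (ii), take the suspension of a hyperbolic automorphism of a torus of large dimension. Embed it in $\R^n$, and extend the field so that it contracts the normal directions. The stated properties are preserved by the equivalence in Theorem \ref{th:main}(a).
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\begin{proof}[Proof of Lemma \ref{l:uniq}]
We work on a compact interval containing $t_0$. By \eqref{weak}, $|\langle\bu(t)-\bu(t_0),\bphi\rangle|\le C\|\phi\|_{H^1}$. Any solenoidal test field is the sum of one that vanishes on $\B$ and one supported in a fixed ball, with control of the $H^1$ norms. So $u(t)-u(t_0)$ is bounded in $H^{-1}$. Its gradient is bounded in $L^2$, and therefore it is bounded in $H^1$.

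Mollifying $u(t_0)$ and cutting off solenoidally near $\B$, we obtain a time-independent field $u_0\in L^\infty$ that vanishes near $\B$, with $\nabla u_0\in H^2$ and $\bw=\bu-(u_0,0)\in L^\infty(\mathcal V)$. Let $A$ and $P_\B$ be the operator and the projection defined in Section \ref{s:hom} for the body $\B$. Then
\[
\dot\bw+A\bw+P_\B(u\cdot\nabla w,0)\in L^\infty(\mathcal H).
\]
We have the Stokes estimate $\|w\|_{H^2(\Omega)}\le C\|(1+A)\bw\|$; see \cite[Lemma 4.1]{G}. Since $u\in L^\infty(L^6)$, we also have $\|u\cdot\nabla w\|_2\le C\|w\|_{H^1}^{1/2}\|w\|_{H^2(\Omega)}^{1/2}$. So this linear problem for $\bw$ has a solution in $L^2(D(A))\cap H^1(\mathcal H)$. By the energy identity it is the only solution in $L^2(\mathcal V)$. This proves the regularity.

If two motions agree at $t_0$, their difference $(\bw,\eta)$ has $\bw$ in the same class, and
\[
\|\dot\bw+A\bw\|+|\dot\eta|\le k(t)\big(\|(1+A)^{1/2}\bw\|+|\eta|\big),\qquad k=C(1+\|u\|_\infty+\|\nabla\tilde u\|_3)\in L^2 .
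\]
Gronwall's lemma gives $(\bw,\eta)=0$ for $t>t_0$. For $t<t_0$ we use the backward uniqueness theorem of \cite{BT,Gh}. It states that a solution in this class of such an inequality, with a nonnegative self-adjoint operator and $k\in L^2$, vanishes identically if it vanishes at the final time. We apply it to the operator $A\oplus0$.
\end{proof}

\end{document}
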